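\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\renewcommand\thesubsection{\arabic{subsection}}

\title[Recurrence relations for sequences of finite rank]
{Recurrence relations\\ for sequences of finite rank\,:\\
every Somos $k,\dots,2k-2$ is eventually a Somos $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Poorten and Swart proved that a Somos relation of gap $4$ entails Somos relations of all larger gaps. From gap $8$ onwards a single relation need not do so. We show, for every $k$ and over every field, that a sequence which satisfies Somos relations of gaps $k,k+1,\dots,2k-2$, and has no $2k-2$ consecutive zeros, satisfies one of every gap beyond an explicit bound. None of the $k-1$ relations can be spared, and the relation of gap $2k-1$ may fail. For a sequence without zeros, the relations of gaps $k,\dots,k^3$ entail all later ones without exception.
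\end{abstract}

\maketitle

\subsection{The theorem of van der Poorten and Swart}
Ward \cite{Wa} defines elliptic divisibility sequences by infinitely many bilinear relations, although the first of them already generates the sequence. Van der Poorten and Swart \cite{PS} give a direct proof that this definition is coherent. More generally, they show that
\[
A_{h-2}A_{h+2}=W_2^2A_{h-1}A_{h+1}-W_1W_3A_h^2
\]
implies, for all $m$,
\begin{align*}
A_{h-m}A_{h+m}&=W_m^2A_{h-1}A_{h+1}-W_{m-1}W_{m+1}A_h^2\,,\\
W_2A_{h-m}A_{h+m+1}&=W_mW_{m+1}A_{h-1}A_{h+2}-W_{m-1}W_{m+2}A_hA_{h+1}\,,
\end{align*}
where $(W_m)$ is one of Ward's sequences, with $W_1=1$. They also prove that a relation of gap $5$ implies relations of all larger odd gaps.

Their induction uses identities special to genus one. But the question it answers makes sense for any sequence: \emph{which finite sets of bilinear relations entail all the later ones?} That is our subject.

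\subsection{Somos sequences and rank}
Let $(A_h)_{h\in\Z}$ be a sequence in a field $K$, not identically zero. For $n\ge1$ we call it a \emph{Somos $n$} if there are constants $\kappa_{n,i}\in K$, possibly zero, such that
\begin{equation}\label{eq:somos}
A_hA_{h+n}=\sum_{1\le i\le n/2}\kappa_{n,i}\,A_{h+i}A_{h+n-i}\qquad\text{for all $h\in\Z$.}
\end{equation}
Otherwise the gap $n$ is \emph{missing}. The gap $0$ always counts as missing. The sequence is \emph{$\ell$-dense} if no $\ell$ consecutive terms all vanish; thus $1$-dense means free of zeros.

For $s\equiv g\pmod 2$ put
\[
M(s,g)=A_{(s+g)/2}\,A_{(s-g)/2}\,.
\]
This defines two matrices, one for each parity, with rows $s$ and columns $g$. The columns $g$ and $-g$ coincide, and \eqref{eq:somos} says that column $n$ is a combination of the columns $g$ with $|g|<n$. Hence \emph{the rank of the columns $|g|\le n$ of either matrix is the number of missing gaps of that parity in $[0,n]$}. Following Avdeeva and Bykovskii \cite{AB}, we call the larger of the ranks of the two matrices the \emph{rank} of the sequence. So a sequence has finite rank exactly when it is a Somos $n$ for all large $n$.

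In this language a Somos $4$ has rank at most $2$; see also \cite{Ma,BU}. A Somos $6$ without zeros has rank at most $4$, as Ustinov deduced from the sigma-function solution of Fedorov and Hone \cite{FH}; see \cite{Us,Be}. Beluhov \cite{Be} gives an elementary proof, and establishes finite rank for Somos $7$ too. Both authors conjecture finite rank for the Gale--Robinson recurrences, a special family with at most four terms. Sequences assumed to have rank $4$ are studied by Illarionov \cite{Il}.

A general Somos $8$ does not have finite rank (see \S\ref{ss:blocks}). Yet by the addition formula the values $\theta(z+hu)$ of a Riemann theta function in any number of variables form a sequence of finite rank; in genus two one meets a five-term Somos $8$ \cite{BEH}. To find a coherence theorem covering all such sequences, one must therefore start from more than one relation.

We show below that the relations of gaps $k,\dots,2k-2$, with arbitrary coefficients, force finite rank (Theorem~\ref{th:main}), and that each of them is needed. One would hope to conclude, as in \cite{PS}, that no gap beyond $k$ is missing. That is false (Theorem~\ref{th:skip}), but it becomes true if the relations are assumed over a range polynomial in $k$ (Theorem~\ref{th:all}).

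\subsection{Newton polygons}
Fix $k\ge2$ and coefficients $\kappa_{n,i}$ for $k\le n\le 2k-2$. By a \emph{solution} on an interval of integers we mean a $(k-1)$-dense family $(x_i)$, in some extension of $K$, such that
\begin{equation}\label{eq:system}
x_ax_b=Q_{a,b}(x):=\sum_{1\le i\le (b-a)/2}\kappa_{b-a,i}\,x_{a+i}x_{b-i}
\end{equation}
whenever $a$ and $b$ lie in the interval and $k\le b-a\le 2k-2$. The \emph{mean} of a monomial $x_{i_1}\cdots x_{i_d}$ is $(i_1+\dots+i_d)/d$.

Given a nonzero solution on a finite interval and a real-valued valuation $v$, form the Newton polygon of $\sum x_iT^i$, that is, the lower convex hull of the points $\bigl(i,v(x_i)\bigr)$. Call $i$ a \emph{contact} if its point lies on the polygon. The first and last indices with $x_i\ne0$ are contacts.

\begin{proposition}\label{pr:newton}
Suppose that $v(\kappa_{n,i})\ge0$ for all $n$ and $i$. Then consecutive contacts differ by at most $k-1$. Consequently a nonzero monomial of degree $d$ and mean $\mu$ has valuation at least
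\[
d\,\min\{\,v(x_i):|i-\mu|\le k-1\,\}\,.
\]
\end{proposition}

\begin{proof}
For $a<b$, say that $a$ \emph{sees} $b$ if $x_ax_b\ne0$ and all the points with $a<i<b$ lie strictly above the chord joining the points of $a$ and $b$. Here $v(0)=\infty$. In that case $v(x_{a+i}x_{b-i})>v(x_ax_b)$ for $0<i<b-a$, so \eqref{eq:system} cannot hold. Hence $b-a$ is not in $[k,2k-2]$.

Suppose that $a$ sees $b$ with $b-a\ge k$, and take $b-a$ least. By density some term strictly between them is nonzero. Among the points strictly between, let that of $c$ have least height above the chord. Then $a$ sees $c$ and $c$ sees $b$. By minimality $c-a$ and $b-c$ are at most $k-1$. So $k\le b-a\le2k-2$, which we have just excluded.

Consecutive contacts see one another, and the first claim follows. If the polygon is the graph of the convex function $N$, then
\[
v(x_{i_1}\cdots x_{i_d})\ge N(i_1)+\dots+N(i_d)\ge dN(\mu)\,,
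\]
and $N(\mu)$ is a weighted average of the $v(x_i)$ at contacts within $k-1$ of $\mu$.
\end{proof}

In passing we obtain a form of the Laurent phenomenon. For single recurrences, compare \cite{FZ}; for integrality in connection with finite rank, see \cite{Be}.

\begin{corollary}
Let $(A_h)$ be a solution on $\Z$ with $A_0\cdots A_{k-1}\ne0$. Then every term is integral over the ring generated by the $\kappa_{n,i}$ and $A_0^{\pm1},\dots,A_{k-1}^{\pm1}$.
\end{corollary}

\begin{proof}
By \eqref{eq:system} and density, all terms lie in the fraction field of that finitely generated ring. So it suffices to show that $v(A_h)\ge0$ for each discrete valuation $v$ nonnegative on the ring. Form the polygon $N$ on an interval containing $h$ and $[0,k-1]$. Then $N\le0$ on $[0,k-1]$, and $N$ vanishes at a contact in $[1,k-1]$ and at a contact in $[0,k-2]$. By convexity $N\ge0$ to the right of the former and to the left of the latter.
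\end{proof}

\subsection{Counting the missing gaps}
Proposition~\ref{pr:newton} bounds the poles of $x_{-j}x_j$ independently of $j$. We combine that with an induction of B\'ezout type.

\begin{proposition}\label{pr:rank}
A solution on $\Z$ has rank at most $6^{4k-4}$.
\end{proposition}

\begin{proof}
We may suppose that $K$ is algebraically closed and contains the given solution. Put $w=2k-2$, and call $(x_{-w}:\dots:x_w)\in\PP^{2w}$ the \emph{core} of a solution $x$. For an irreducible closed $Z\subseteq\PP^{2w}$, let $\Sigma(Z)$ be the set of $K$-valued solutions on $\Z$ with core in $Z$. Fix $p\in\{0,1\}$, and let $r(Z)$ be the dimension of the space of functions on $\Sigma(Z)$ spanned by the products $x_{j+p}x_{-j}$, $j\in\Z$. We claim that
\begin{equation}\label{eq:claim}
r(Z)\le6^{d}\deg Z\,,\qquad\text{where $d=\dim Z$.}
\end{equation}
Every shift of a solution is a solution, so the case $Z=\PP^{2w}$ proves the proposition.

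We use induction on $d$, and may suppose $\Sigma(Z)$ nonempty. A solution is determined up to a scalar by its core. Indeed, for $b>w$ one of the $k-1$ indices $a\in[b-2k+2,b-k]$ has $x_a\ne0$, and then
\begin{equation}\label{eq:step}
x_b=Q_{a,b}(x)/x_a\,;
\end{equation}
similarly on the left. This settles the case $d=0$.

Let $d\ge1$. Let $R$ be the homogeneous coordinate ring of $Z$, with coordinate functions $\xi_{-w},\dots,\xi_w$ and fraction field $L$. Let $\pi\colon\widetilde Z\to Z$ be the normalisation. A homogeneous element of $L$ of degree $e$ which is integral over $R$ is a section of $\pi^*\mathcal O(e)$.

Suppose that for some $n\ge w$ the coordinate functions extend to a family $\xi_{-n},\dots,\xi_n$ in $L$ satisfying \eqref{eq:system}. Take $x\in\Sigma(Z)$, and use \eqref{eq:step} repeatedly with indices $a$ for which $x_a\ne0$. We see that each $\xi_i$ is uniquely determined, is homogeneous of degree $1$, and is regular at $(x_{-w},\dots,x_w)$ with value $x_i$. In particular $(\xi_i)$ is $(k-1)$-dense, so it is a solution. Apply Proposition~\ref{pr:newton} to all discrete valuations of $L$ that are nonnegative on $R$. This shows that
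\begin{equation}\label{eq:integral}
\text{a monomial in the $\xi_i$ of mean $\mu$, with $|\mu|\le k-1$, is integral over $R$.}
\end{equation}
There are now two cases.

\emph{The family extends for every $n$.} By \eqref{eq:integral} all the $\xi_{j+p}\xi_{-j}$ are sections of $\pi^*\mathcal O(2)$, and linear relations among them hold on $\Sigma(Z)$. Put $\delta=\deg Z$. A general linear projection $\widetilde Z\to\PP^d$ is finite of degree $\delta$, and is \'etale over a general point $P$. Vanishing to order at least $3$ at the $\delta$ points over $P$ imposes at most $\binom{d+2}2\delta$ linear conditions on a section. A section satisfying them is zero, because its norm is a form of degree $2\delta$ with multiplicity at least $3\delta$ at $P$. Hence $r(Z)\le\binom{d+2}2\delta\le6^d\delta$.

\emph{The family does not extend for every $n$.} We find a nonzero $G\in L$, homogeneous of degree $6$ and integral over $R$, which is regular and zero at the core of each $x\in\Sigma(Z)$. If $\xi_{-w},\dots,\xi_w$ already violate an equation \eqref{eq:system}, take the cube of the difference of its two sides.

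Otherwise let $n\ge w$ be greatest such that the family extends to $[-n,n]$. No equation involves both the indices $\pm(n+1)$. So by symmetry we may suppose that, with $b=n+1$, the equations
\[
\xi_aT=Q_{a,b}(\xi)\qquad(b-2k+2\le a\le b-k)
\]
have no common solution $T\in L$. Some $\xi_a$ here is nonzero, so for some $a'$
\[
C=\xi_aQ_{a',b}(\xi)-\xi_{a'}Q_{a,b}(\xi)\ne0\,.
\]
This cubic vanishes at each $x\in\Sigma(Z)$, and all its monomials have the same mean $\nu=(a+a'+b)/3\in[0,n]$. By density there is an index $c$ with $-\nu\le c<-\nu+k-1$ and $\xi_c\ne0$. The monomials of $G=C\xi_c^3$ have mean $(\nu+c)/2\in[0,k-1]$, so $G$ is integral by \eqref{eq:integral}.

The divisor of $G$ on $\widetilde Z$ is effective, of degree $6\deg Z$. The components $Z_i$ of its image have dimension $d-1$ and total degree at most $6\deg Z$, and $\Sigma(Z)=\bigcup\Sigma(Z_i)$. So $r(Z)\le\sum r(Z_i)\le6^{d-1}\cdot6\deg Z$, which is \eqref{eq:claim}.
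\end{proof}

\subsection{Regrouping four factors}
We next need to know how late a missing gap can occur. The tool is that a product of four terms can be split into pairs in more than one way, which is the substitution familiar from Riemann's theta relation.

\begin{proposition}\label{pr:zeros}
Let $(A_h)$ be $\ell$-dense, let $r\ge1$, and put $m=\ell^2r^2(r+1)$. Suppose that at most $r$ gaps of each parity in $[0,2m+\ell-1]$ are missing. Let
\[
\Phi(x)=\sum_{i=0}^{r}\lambda_i\,A_{a_i+\epsilon x}\,A_{b_i+\epsilon'x}\,,
\]
where $\lambda_i\in K$, $\epsilon,\epsilon'\in\{1,-1\}$, $|a_i-a_0|\le m$ and $|b_i-b_0|\le m$. If $\Phi$ vanishes at $m$ consecutive integers, then it vanishes on $\Z$.
\end{proposition}

\begin{proof}
If not, after translating and perhaps reflecting $x$ we have $\Phi(0)\ne0$ and $\Phi(-1)=\dots=\Phi(-m)=0$. Put
\[
\Psi(x)=A_{a+\epsilon x}\,A_{b+\epsilon'x}\,,\qquad a=a_0-\epsilon m+j\,,\quad b=b_0-\epsilon'm+j'\,,
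\]
with $0\le j,j'<\ell$. For each $u$, some choice of $(j,j')$ makes $\Psi(2u)\ne0$. So one choice does this for at least $(m+1)/\ell^2>r^2(r+1)$ of the integers $u\in[0,m]$; fix it. The matrix
\[
H=\bigl(\Phi(u-y)\,\Psi(u+y)\bigr)_{0\le u,y\le m}
\]
is triangular with diagonal entries $\Phi(0)\Psi(2u)$. Its rank therefore exceeds $r^2(r+1)$.

On the other hand, regrouping shows that its $(u,y)$ entry is
\[
\sum_{i=0}^r\lambda_i\,M(a+a_i+2\epsilon u,\;a-a_i+2\epsilon y)\;M(b+b_i+2\epsilon'u,\;b-b_i+2\epsilon'y)\,.
\]
The column indices here have absolute value at most $2m+\ell-1$. So each factor, as a matrix in $(u,y)$, has rank at most $r$, and the entrywise product of two of them has rank at most $r^2$. Thus $H$ has rank at most $r^2(r+1)$, a contradiction.
\end{proof}

\subsection{Coherence}
We can now prove the two main results.

\begin{theorem}\label{th:all}
Let $(A_h)$ be $\ell$-dense, let $r\ge1$, and put $m=\ell^2r^2(r+1)$. If at most $r$ gaps of each parity in $[0,2m+\ell-1]$ are missing, then $(A_h)$ has rank at most $r$ and is a Somos $n$ for every $n>m$.

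In particular, let $k\ge2$. A sequence without zeros which is a Somos $n$ for $k\le n\le k^3$ is a Somos $n$ for every $n\ge k$, by a relation with at most $\lceil k/2\rceil+1$ terms.
\end{theorem}

\begin{proof}
Work in the matrix of one parity. Proposition~\ref{pr:zeros} with $\epsilon=-\epsilon'$ says the following. If a linear relation involves at most $r+1$ out of $m+1$ consecutive rows, and holds in $m$ consecutive columns, then it holds in all columns. With $\epsilon=\epsilon'$ it says the same with rows and columns exchanged.

Let $S$ be a strip of $m$ consecutive rows. Any $r+1$ of them are dependent in the columns $|g|\le2m+\ell-1$, and hence in all columns. So $S$ has rank at most $r$.

Let $n>m$, and consider the $m$ columns $n-2,n-4,\dots,n-2m$. The relations among the rows of $S$ that hold in these columns are spanned by relations involving at most $r+1$ rows. Therefore they all hold in column $n$ as well. It follows that, within $S$, column $n$ is a combination of those $m$ columns, and hence of at most $r$ of them. This relation among at most $r+1$ columns holds in $m$ consecutive rows, so it holds in all rows. As $|n-2j|<n$ for $1\le j\le m$, it is a Somos relation of gap $n$. Thus all missing gaps lie in $[0,m]$, and the rank is at most $r$.

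For the last claim take $\ell=1$ and $r=\lceil k/2\rceil$, so that $2m=2r^2(r+1)\le k^3$. Then no gap from $k$ onwards is missing, and each column is a combination of the at most $r$ columns of its parity with $0\le g<k$.
\end{proof}

\begin{theorem}\label{th:main}
Let $k\ge2$, and let $(A_h)$ be a sequence in any field with no $2k-2$ consecutive zeros. If it is a Somos $n$ for $k\le n\le2k-2$, then it has rank at most $6^{4k-4}$ and is a Somos $n$ for every $n\ge6^{13k}$.

For every $k$, infinitely many gaps may be missing if any one of the $k-1$ relations is omitted, or if runs of $2k-2$ zeros are allowed.
\end{theorem}

\begin{proof}
Consecutive nonzero terms $A_a$ and $A_b$ have $b-a\le2k-2$. If $b-a\ge k$, the relation of gap $b-a$ gives $A_aA_b=0$, which is absurd. So the sequence is $(k-1)$-dense, and Proposition~\ref{pr:rank} bounds its rank by $r=6^{4k-4}$. Theorem~\ref{th:all} now applies, with $m=(k-1)^2r^2(r+1)<6^{13k}$.

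For the second claim take $k\le q\le2k-1$. Put $A_{qi}=2^{i^3}$, and $A_h=0$ if $q\nmid h$. The runs of zeros have length $q-1$. If $q\nmid n$ then \eqref{eq:somos} holds with zero coefficients, and this covers every $n\ne q$ in $[k,2k-2]$. But
\[
M(qt,qj)=2^{t^3/4}\bigl(2^{3j^2/4}\bigr)^t\qquad(t\equiv j\bmod 2)\,,
\]
so the columns $qj$ with $j\ge0$ are independent. Every multiple of $q$ is therefore missing.
\end{proof}

\subsection{A gap that goes missing}\label{ss:skip}
The conclusion of Theorem~\ref{th:main} cannot be extended to all $n\ge k$.

\begin{theorem}\label{th:skip}
There is a $15$-dense complex sequence which is a Somos $n$ for $40\le n\le78$ but is not a Somos $79$.
\end{theorem}

\begin{proof}
We deform a periodic sequence. For real $\xi,\eta,\nu,w_1,w_2,w_3,\varepsilon$ put
\begin{gather*}
X(g)=w_3e^{\ii\xi g}+w_1e^{-\ii\xi g}\,,\qquad Y(g)=\cos\eta g+\ii\varepsilon\sin\eta g\,,\qquad E(g)=e^{\ii\nu g}\,,\\
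F=E\cdot(X+w_2)\,,\qquad\psi=\Re F\,,\qquad\phi=\Im F\,.
\end{gather*}
Let $B_a=E(2a)X(a)Y(a)$ and $C_a=4\cos\xi a\,\cos\eta a$, and define
\[
A_{5a\pm1}=B_a\,,\qquad A_{5a}=C_a\,,\qquad A_{5a\pm2}=0\,.
\]
All parameters will be close to the \emph{base point}
\[
\xi=2\pi/7\,,\quad\nu=4\pi/7\,,\quad\eta=2\pi/5\,,\quad w_j=\sin(4\pi j/7)\,,\quad\varepsilon=0\,.
\]
Near it, no three consecutive $C_a$ vanish, so $(A_h)$ is $15$-dense. At the base point $\phi(g)=\sum_jw_j\sin j\xi g$ equals $\pm7/4$ if $g\equiv\pm2\pmod7$, and vanishes otherwise.

\smallskip\emph{Some independent functions.}
At the base point, $Y(4)=Y(6)$ differs from $Y(0)$ and $Y(2)$, and $Y(3)=Y(7)$ differs from $Y(1)$ and $Y(5)$. Let $f_1$ and $f_2$ be even functions of period $7$ whose ratio takes distinct values at $0,1,2,3$. Then $f_1,f_2,f_1Y,f_2Y$ are independent on $\{0,2,4,6\}$ and on $\{1,3,5,7\}$. Indeed, on subtracting the repeated value from $Y$, the determinant becomes a nonzero multiple of the product of the minors of $(f_1,f_2)$ at $\{0,2\}$ and $\{4,6\}$, respectively at $\{1,5\}$ and $\{3,7\}$.

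This applies to $(1,\cos\xi g)$. It also applies to $(\cos\nu g,\psi)$, since $\psi(g)/\cos\nu g$ is approximately $-0.24$, $-6.33$, $0.35$, $-1.56$ at $g=0,1,2,3$. So the first two of the following statements hold near the base point. The third is immediate at the base point from the values of $\phi$ and from $Y(4)\ne Y(8)$, $Y(1)\ne Y(3)$; so it too holds nearby.
\begin{enumerate}
\item[(a)] The functions $1$, $\cos\xi g$, $\cos\eta g$, $\cos\xi g\cos\eta g$ are independent on $\{0,2,4,6\}$ and on $\{1,3,5,7\}$.
\item[(b)] So are the real parts of $E$, $F$, $EY$, $FY$.
\item[(c)] The imaginary parts of $E$, $F$, $EY$ are independent on $\{2,4,8\}$ and on $\{1,3,5\}$.
\end{enumerate}

\smallskip\emph{Gaps congruent to $0$ or $\pm2$ modulo $5$.}
Write $t=a+b$ and $g=a-b$. For fixed $t$, both $B_aB_b$ and $C_aC_b$ are combinations of the functions of $g$ listed in (a). So for each $g\ge8$ the sequences $(B_a)$ and $(C_a)$ satisfy one and the same Somos relation of gap $g$, say with coefficients $\kappa_i$. For $n=5g$ and $n=5g\pm2$ we then have $A_hA_{h+n}=\sum\kappa_iA_{h+5i}A_{h+n-5i}$ for all $h$. Thus no such gap $n\ge38$ is missing.

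\smallskip\emph{The other columns.}
The columns congruent to $\pm1$ modulo $5$ vanish outside the rows congruent to $\pm1$, and all other columns vanish on those rows. It remains, then, to study the columns $5g+1$, $g\in\Z$, among themselves. We have
\[
M(5t+1,5g+1)=B_aC_b=E(t)E(g)\bigl(X(t)+X(g)\bigr)\bigl(Y(t)+Y(g)\bigr)\,,
\]
and $M(5t-1,5g+1)$ is the same with $-g$ in place of $g$. The functions $1,X,Y,XY$ are independent on either parity class, since they involve disjoint sets of exponentials. Moreover, replacing $g$ by $-g$ conjugates $E$, $X$ and $Y$. So, for either parity of $g$, the row space is spanned by the real parts of $E,F,EY,FY$, which are even, and their imaginary parts, which are odd.

\smallskip\emph{The deformation.}
Introduce two more real parameters, with base values $c=\cos(4\pi/5)$ and $\gamma=0$, and consider this odd element of the row space:
\[
\Phi=\Im\bigl(F\cdot(Y-c)+\gamma E\bigr)=(\cos\eta g-c)\,\phi+\varepsilon\psi\sin\eta g+\gamma\sin\nu g\,.
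\]
At the base point $\Phi$ vanishes at $g=2,4,\dots,14$ but not at $16$. Its differential there is
\begin{multline}\label{eq:diff}
d\Phi=(\cos\eta g-c)\,d\phi-\phi\cdot(dc+g\sin\eta g\,d\eta)\\
+\psi\sin\eta g\,d\varepsilon+\sin\nu g\,d\gamma\,.
\end{multline}
Here $d\phi(g)=o(g)+gJ(g)$, where $o(g)=\sum_j\sin j\xi g\,dw_j$ is an arbitrary odd function of period $7$, and
\[
J=\psi\,d\nu+\chi\,d\xi\,,\qquad\chi(g)=w_3\cos3\xi g-w_1\cos\xi g\,.
\]

We check that, with $d\varepsilon=0$, the seven values $d\Phi(2),\dots,d\Phi(14)$ can be prescribed at will. First, $d\Phi(8)=\sin8\nu\,d\gamma$, with $\sin 8\nu\ne0$. Next, at $g=4,6,10,14$ we have $\phi=0$ and $\cos\eta g\ne c$, so it suffices to prescribe $d\phi$ there. Now
\[
d\phi(14)=14J(0)\,,\qquad d\phi(4)+d\phi(10)=14J(3)\,.
\]
These two are independent, because $\psi(0)$, $\psi(3)$ and $\chi(0)$ are negative while $\chi(3)$ is positive; and then $o$ adjusts $d\phi(4)$ and $d\phi(6)$. Finally $dc$ and $d\eta$ adjust $d\Phi(2)$ and $d\Phi(12)$, since $\sin2\eta=\sin12\eta\ne0$.

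By the implicit function theorem there is therefore a smooth curve through the base point, parametrised by $\varepsilon$, on which $\Phi(2)=\Phi(4)=\dots=\Phi(14)=0$. We take our sequence on that curve, with $\varepsilon$ small and nonzero.

\smallskip\emph{Even $g$.}
The function $\Phi$ vanishes for $|g|\le14$ but not at $g=-16$. So the gap $79=|5\cdot(-16)+1|$ is missing, and the columns with $|g|\le14$ have rank at most $7$. By (b) and (c), those with $-8\le g\le6$ already have rank $7$; and for them $|5g+1|\le39$. Hence no gap $|5g+1|$ in $[40,78]$ with $g$ even is missing.

\smallskip\emph{Odd $g$.}
Put $\Phi^*=\Im\bigl(F\cdot(Y-1)\bigr)$, and let $\Delta$ be the determinant of $\Im E$, $\Im F$, $\Im EY$, $\Phi^*$ on $\{1,3,5,7\}$. At the base point $\Phi^*$ vanishes at all four places, and all four functions vanish at $7$. So by (c), $d\Delta$ is a nonzero multiple of
\[
d\Phi^*(7)=7(c-1)J(0)+\psi(0)\sin\tfrac{4\pi}5\,d\varepsilon\,.
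\]
Along our curve, \eqref{eq:diff} gives
\[
0=d\Phi(14)=14(c-1)(2c+1)J(0)+2c\,\psi(0)\sin\tfrac{4\pi}5\,d\varepsilon\,,
\]
whence
\[
d\Phi^*(7)=\frac{c+1}{2c+1}\,\psi(0)\sin\tfrac{4\pi}5\,d\varepsilon\ne0\,.
\]
Thus $\Delta\ne0$ for small $\varepsilon\ne0$. With (b), this shows that the eight columns with $|g|\le7$ are independent, so they span all the columns with $g$ odd. For those eight $|5g+1|\le36$, and the proof is complete.
\end{proof}

\subsection{Comments}
\subsubsection{}
Theorem~\ref{th:main} has an obvious converse. So a sequence with bounded runs of zeros has finite rank \emph{if and only if}, for some $k\ge2$, it is a Somos $k,\dots,2k-2$ with no $2k-2$ consecutive zeros. The test by contiguous minors in \cite{Be} concerns the whole infinite matrix; here only finitely many columns are involved, and no minor is required to be nonzero.

For $k=4$ the relations needed are those of gaps $4$, $5$ and $6$. That the first of these implies the others, and likewise that one relation yields finite rank when $k\le7$, is special to those gaps and is not reproved here.

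\subsubsection{}\label{ss:blocks}
The examples in Theorem~\ref{th:main} have zeros. But even for sequences of positive integers, the number of consecutive relations required grows linearly with $k$.

Let $B_{2i}=2^{i(i-1)/2}$ and $B_{2i+1}=1$, so that
$B_{h-4}B_{h+4}=15B_{h-2}B_{h+2}-14B_h^2$. With $(\gamma_1,\dots,\gamma_4)=(-14,-14,1,1)$ put
\[
\Omega(x,y)=\sum_{j=1}^4\gamma_j\,(B_{x+j}B_{y+1-j}-B_{x+1-j}B_{y+j})\,.
\]
Then $\Omega(x,x)=0$ identically, and $\Omega(x,x-1)=0$ is the recurrence for $(B_h)$. Now let $N\ge1$ and $A_h=B_{\lfloor h/N\rfloor}$. For $1\le\delta\le N$ the integers $\lfloor(h+\delta)/N\rfloor$ and $\lfloor h/N\rfloor$ differ by $0$ or $1$. Therefore
\[
\sum_{j=1}^4\gamma_j\,\bigl(A_{h+\delta+jN}A_{h+(1-j)N}-A_{h+\delta+(1-j)N}A_{h+jN}\bigr)=0\,,
\]
which is a Somos relation of gap $7N+\delta$. So $(A_h)$ is a Somos $n$ for all $7N<n\le8N$. Yet its rank is infinite, because
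\[
M\bigl(N(4u+1),N(4y-1)\bigr)=2^{(u+y)(u+y-1)/2}
\]
is the Vandermonde matrix $(2^{uy})$ with its rows and columns rescaled.

Thus for sequences without zeros the range $k\le n\le Ck$ forces finite rank if $C=2$, and does not do so for all $k$ if $C<8/7$. We have not determined the best constant in that class.

\subsubsection{}
By Theorem~\ref{th:all}, a sequence of rank $r$ without zeros is a Somos $n$ for all $n>r^2(r+1)$. No bound linear in $r$ is possible. Put $\zeta_j=e^{2\pi\ii/3^j}$ and
\[
A_h=\prod_{j=1}^d\bigl(2\zeta_j^h+\zeta_j^{-h}\bigr)\,,\quad\text{so that}\quad
M(s,g)=\prod_{j=1}^d\bigl(4\zeta_j^s+\zeta_j^{-s}+2(\zeta_j^g+\zeta_j^{-g})\bigr)\,.
\]
The numbers $\prod\zeta_j^{e_j}$, with $e_j\in\{0,\pm1\}$, run once through the $3^d$-th roots of unity. Hence the row space of either matrix has as a basis the $2^d$ products of distinct factors $\zeta_j^g+\zeta_j^{-g}$. In particular it contains $\prod_j(1+\zeta_j^g+\zeta_j^{-g})$, which is nonzero exactly when $3^d\mid g$. Taking $g$ odd, we see that this sequence of rank $2^d$ is not a Somos $3^d$. So the best exponent lies between $\log3/\log2$ and $3$.

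\subsubsection{}
Theorem~\ref{th:skip} shows that the range $k\le n\le2k-2$ does not exclude every later missing gap. We do not know whether some longer range linear in $k$ does, nor whether there is an example like that of \S\ref{ss:skip} without zeros.

\end{document}
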